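\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{problem*}{Problem (P)}
\newtheorem*{forbidden*}{Forbidden Balls (FB)}
\newtheorem*{touching*}{Touching Principle (TP)}
\newtheorem*{cone*}{(C1)}
\newtheorem*{ctwo*}{(C2)}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On tubes around geodesics in curved space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much of a curved space can be filled with straight tubes of equal
radius? In Euclidean three-space the answer is $\pi/\sqrt{12}$. We show
that constant curvature never allows more, apart from one or two tubes
in the three-sphere. Three or more great circles obey Fejes T\'oth's
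bound for points on the two-sphere. This determines the thickest
arrangements of six and of twelve great circles, and proves the geodesic
case of a conjecture of R.~Kusner. In hyperbolic space we lower the
universal density bound from $0.91$ to $0.8691$.
\end{abstract}

\section{The problem}

How densely can one pack straight tubes of equal radius? A bundle of
pencils suggests making them parallel, each touching six others, which
gives density $\pi/\sqrt{12}=0.9068\ldots$ That crossing tubes can do no
better was proved by A.~Bezdek and W.~Kuperberg \cite{BK}. In a curved
space the pencils are a poor guide. Hyperbolic geodesics drift apart
however one places them, and great circles keep their distance only by
winding around each other.

Let $X$ be the unit sphere $\Sp^3\subset\R^4$ or hyperbolic space
$\Hy^3$, and let $(\sn,\cs)$ stand for $(\sin,\cos)$ or $(\sinh,\cosh)$
accordingly. A \emph{packing of radius $r>0$} is a family of complete
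geodesics $L_i$, the \emph{axes}, with mutual distances at least $2r$.
Its \emph{tubes} are the open $r$-neighbourhoods of the axes. In the
spherical case put $M=\Sp^3$. In the hyperbolic case we assume, as is
customary, that the axes are all the lifts of finitely many closed
geodesics in a complete hyperbolic manifold $M$ of finite volume. The
\emph{density} is the share of $\vol M$ taken by the tubes.

\begin{problem*}
Can a packing of tubes around geodesics in $\Sp^3$ or $\Hy^3$ be denser
than $\pi/\sqrt{12}$? How large can the radius be for $N$ great circles?
\end{problem*}

R.~Kusner \cite{Ku} conjectured that thick links in $\R^3$ and $\Sp^3$
never exceed the hexagonal density, trivial situations aside. The
spherical half of (P) is the case of his conjecture in which all
components are geodesics. It is also the problem of packing planes in
$\R^4$ with respect to their smallest principal angle; see \cite{DHST}
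for numerical work. The simplex bound of Conway, Hardin and Sloane
\cite{CHS} gives the best radius for $N=3$ and $N=4$. We know of no
earlier proof for $N=6$ or $N=12$, nor of the density bound.

The hyperbolic half matters for volume estimates of three-manifolds. For
very thick tubes there are bounds that approach the horoball density
$0.8532\ldots$ \cite{MM,P04}. The best bound we know of for all radii is
Przeworski's $0.91$ \cite{P06}, which lies above the Euclidean constant.

We answer the first question of (P) in both geometries, and the second
for $N=3,4,6,12$. We do not treat curved axes, and we do not find the
best hyperbolic constant.

Our starting point is the method by which Gerlach and von der Mosel
\cite{GM} found the longest ropes on the two-sphere. They follow normal
geodesics away from a curve, keep track of tangent balls that the curve
cannot enter, and convert length into area by the tube formula of
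Hotelling and Weyl \cite{Ho,We}. Here a \emph{ray} is a unit speed
geodesic $\eta$ leaving an axis at a right angle.

\begin{forbidden*}
The open balls with centre $\eta(\varrho)$ and radius $\varrho$ increase
with $\varrho$, where $\varrho\le\pi/2$ on the sphere. Call such a ball
\emph{forbidden} if no axis enters it, and let $\tau(\eta)$ be the
supremum of the radii of the forbidden ones. Then $\tau\ge r$. The open
segments $\eta((0,\tau))$ are disjoint and cover $X$ up to a null set.
\end{forbidden*}

Indeed, for $\varrho<\tau$ the foot $\eta(0)$ is the only axis point
nearest to $\eta(\varrho)$. Conversely, every point off the axes is
joined to a nearest axis point by a ray, which reaches it no later than
$\tau$.

Give the rays the measure $d\mu=ds\,d\varphi$, where $s$ is arc length on
the axis and $\varphi$ is the angle around it. The volume element in
normal coordinates is $\sn\varrho\,\cs\varrho\,d\varrho\,d\mu$.
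Integrating over the rays of $M$ we get
\begin{equation}\label{tube}
\vol M=\frac12\int\sn^2\tau\,d\mu,\qquad
\vol(\text{tubes})=\frac12\int\sn^2 r\,d\mu .
\end{equation}
The ropes of \cite{GM} are optimal because every ray stops at the
earliest possible moment. Our task is to show that, on average, rays
must overshoot by a definite amount.

\section{Explicit packings}

One great circle with $r=\pi/2$ fills the sphere, and so do two polar
great circles with $r=\pi/4$. These are the trivial situations. From now
on $N\ge3$. By \eqref{tube} the density of $N$ tubes is $N\sin^2r$.

Good packings come from the Hopf map $\Sp^3\to\Sp^2$; see \cite{Ku}. Its
fibres are great circles, and the distance of two fibres is half the
distance of their images. Thus $N$ points of $\Sp^2$ at mutual distances
at least $4r$ lift to a packing of radius $r$. Its density equals that
of the caps of radius $2r$ around the points. L.~Fejes T\'oth \cite{FT}
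proved that such points satisfy
\begin{equation}\label{FT}
\cos 2r\ge\frac1{2\sin\omega_N},\qquad \omega_N:=\frac{N\pi}{6(N-2)},
\end{equation}
with equality exactly for the vertices of the following four figures,
$4r$ being their minimal distance.
\[
\begin{array}{c|c|c|c}
N&\text{figure}&\cos 2r&\text{density}\\ \hline
3&\text{regular triangle on the equator}&1/2&0.75\\
4&\text{regular tetrahedron}&1/\sqrt3&0.845\ldots\\
6&\text{regular octahedron}&1/\sqrt2&0.878\ldots\\
12&\text{regular icosahedron}&1/(2\sin\frac\pi5)&0.896\ldots
\end{array}
\]
We call their lifts the \emph{regular Hopf links}. As $N\to\infty$ the
best cap densities tend to $\pi/\sqrt{12}$ \cite{HW}, so no smaller
constant can bound all spherical packings.

Dense hyperbolic examples arise from long Dehn fillings of the
figure-eight knot complement. The maximal tube around the core converges
to the maximal cusp, of volume $\sqrt3$, while the total volume tends to
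$2.0298\ldots$ The densities therefore tend to $0.8532\ldots$, which is
B\"or\"oczky's bound for horoballs \cite{Bo}.

\section{Density bounds and classification}

Great circles in general position belong to no common Hopf fibration.
Can this freedom be used to beat \eqref{FT}? It cannot.

\begin{theorem}[Great circles]\label{sph}
If $N\ge3$ great circles in $\Sp^3$ have mutual distances at least
$2r>0$, then \eqref{FT} holds and
\[
N\sin^2r<\pi/\sqrt{12}.
\]
Equality holds in \eqref{FT} only for the four regular Hopf links, up to
isometries of $\Sp^3$.
\end{theorem}

\begin{theorem}[Hyperbolic tubes]\label{hyp}
Every packing of radius $r$ in $\Hy^3$ has density at most
\[
\Delta(r):=\sinh^2r\left(\frac{\ln\frac43}{\ln\left(1+\frac13\tanh^2r\right)}-1\right)
<\frac1{4\ln\frac43}<0.8691 .
\]
\end{theorem}

The proofs have three parts. Below a critical radius no ball reaches
three axes (Part A). The rays that stop below this radius therefore fall
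into patches, each determined by just two axes (Part B). We then estimate
the mean overshoot on one patch (Part C). Cutting off at a critical
radius is a classical device, used for tubes in \cite{BK,P06}. Those
papers bound each normal cross-section separately. The new step here is
to integrate over the whole surface between two axes.

\medskip
\noindent{\bf A. The touching principle.}
Let $d_i$ be the distance from $L_i$. Define $R$ by
\[
\sin 2R=\tfrac2{\sqrt3}\sin 2r,\quad 0<R\le\tfrac\pi4\quad\text{in }\Sp^3,
\qquad\quad
\sinh R=\tfrac2{\sqrt3}\sinh r\quad\text{in }\Hy^3 .
\]

\begin{touching*}
On the sphere $r\le\pi/6$, so that $R$ is defined. In both geometries a
closed ball of radius $\varrho<R$ meets at most two axes.
\end{touching*}

On the sphere let $J_i$ be the linear map of $\R^4$ that is $+1$ on the
plane of $L_i$ and $-1$ on its orthogonal complement. It is symmetric and
traceless, $J_i^2=1$, and
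\[
\langle J_ix,x\rangle=\cos 2d_i(x)\qquad(x\in\Sp^3).
\]
In a suitable orthonormal basis the planes of two axes $L_i,L_j$ are
spanned by
\begin{equation}\label{normal}
\cos a\,e_0\pm\sin a\,e_3,\quad \cos b\,e_1\pm\sin b\,e_2,
\qquad r\le a\le b\le\pi/4 .
\end{equation}
Here $2a,2b$ are the principal angles, and $2a$ is the distance of the
axes. For $K:=\frac12(J_i-J_j)$ this gives
\begin{equation}\label{K}
|Kx|^2=(x_0^2+x_3^2)\sin^22a+(x_1^2+x_2^2)\sin^22b\ \ge\ \sin^22r .
\end{equation}
Hence $\langle J_ix,J_jx\rangle=1-2|Kx|^2\le1-2\sin^22r$. For any three
axes, $v:=J_1x+J_2x+J_3x$ therefore satisfies
\[
0\le|v|^2\le9-12\sin^22r .
\]
So $r\le\pi/6$ and $|v|\le3\cos2R$. If all three axes came within
$\varrho<R$ of $x$, we would have
$\langle v,x\rangle\ge3\cos2\varrho>|v|$, which is impossible.

For $\Hy^3$ use the hyperboloid $\langle x,x\rangle=-1$, $x_0>0$, of the
form $-x_0^2+x_1^2+x_2^2+x_3^2$. Suppose points $p_1,p_2,p_3$ of three
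axes lie within $\varrho$ of $x$, and let $v$ be their sum. Then
$-\langle v,v\rangle\ge3+6\cosh2r=9\cosh^2R$. The reversed
Cauchy--Schwarz inequality gives
$3\cosh\varrho\ge-\langle v,x\rangle\ge3\cosh R$, so $\varrho\ge R$.
This proves (TP).

\medskip
\noindent{\bf B. Where the rays stop.}
For $i\ne j$ define the \emph{wall}
\[
W_{ij}:=\{x\in X: d_i(x)=d_j(x)<R\}.
\]
Let the \emph{patch} $\Omega_{ij}$ consist of the rays that run from
$L_i$ to points of $W_{ij}$ along shortest paths. It depends only on
$L_i$, $L_j$ and $R$. We claim that
\begin{equation}\label{split}
\{\tau<R\}\ \text{ is the disjoint union of the patches }\Omega_{ij},
\end{equation}
and that a ray of $\Omega_{ij}$ reaches $W_{ij}$ exactly at time $\tau$.

If a ray from $L_i$ has $\tau<R$, its largest forbidden ball touches
another axis, since otherwise it could be enlarged. By (TP) that axis is
unique. Conversely, let $x\in W_{ij}$ and $d:=d_i(x)$. By (TP) no third
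axis meets the ball of radius $d$ around $x$, so this ball is forbidden.
Every larger ball along the ray from $L_i$ contains the point of $L_j$
nearest to $x$. Thus $\tau=d$, and the claim follows.

To compute $\mu$ on a patch, put
\[
G:=\tfrac12(\cs2d_i-\cs2d_j),\qquad H:=\tfrac12|\nabla G| .
\]
At a point of $W_{ij}$ the nearest points on the two axes differ, so
$2H=\sn2d\,|\nabla d_i-\nabla d_j|>0$. The wall is thus a smooth surface.
The component of $\nabla d_i$ normal to it has size
$\frac12|\nabla d_i-\nabla d_j|=H/\sn2d$. If $d\sigma$ is the area element
of the wall, the flux of $\nabla d_i$ through it is
$(H/\sn2d)\,d\sigma=\sn d\,\cs d\,d\mu$. Identifying the patch with the
wall, we obtain
\begin{equation}\label{jac}
d\mu=\frac{2H}{\sn^22d}\,d\sigma .
\end{equation}

\medskip
\noindent{\bf C. The overshoot on one patch.}
On the sphere put $c_0:=\cos2r$ and $c_1:=\cos2R$. Define
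$\theta\in(\pi/6,\pi/2]$ and $\gamma$ by
\[
\sin\theta=\frac1{2c_0},\qquad\gamma=\frac{\pi}{6\theta}.
\]

\begin{cone*}
In $\Sp^3$ we have $c_1<\gamma$, and every patch satisfies
\[
\int_{\Omega_{ij}}(\gamma-\cos2\tau)\,d\mu\ge0 .
\]
If the patch is nonempty and equality holds, then $a=b=r$ in
\eqref{normal}.
\end{cone*}

\begin{ctwo*}
In $\Hy^3$ put $y_0:=\sinh^2r$. On every patch the distribution of
$y=\sinh^2\tau$ with respect to $\mu$ is
\[
\frac{m(y)}{y(1+y)}\,dy,\qquad y_0\le y<\tfrac43y_0,
\]
with a nonnegative, nondecreasing function $m$.
\end{ctwo*}

We first deduce the two theorems, and prove (C1) and (C2) afterwards.

\medskip
\noindent{\bf Proof of Theorem \ref{sph}.}
Rays with $\tau\ge R$ have $\cos2\tau\le c_1<\gamma$. Together with
\eqref{split} and (C1), this shows that the mean of $\cos2\tau$ over all
rays is at most $\gamma$. The rays have total measure $4\pi^2N$, so
\eqref{tube} gives
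\begin{equation}\label{count}
2\pi^2=\frac14\int(1-\cos2\tau)\,d\mu\ \ge\ \pi^2N(1-\gamma).
\end{equation}
This is equivalent to $\theta\le\omega_N$, and hence to \eqref{FT}.

By \eqref{count} the density $\frac N2(1-c_0)$ is at most
$(1-c_0)/(1-\gamma)$. So we need
\begin{equation}\label{hex}
1-\frac1{2\sin\theta}<\frac\pi{\sqrt{12}}\Big(1-\frac\pi{6\theta}\Big)
\qquad(\pi/6<\theta\le\pi/2).
\end{equation}
At $\theta=\pi/6$ both sides vanish and have derivative $\sqrt3$. The
quotient of the left derivative by the right one is a positive multiple
of $\theta^2\cos\theta/\sin^2\theta$. This decreases strictly, because
\[
\frac2\theta-2\cot\theta<\frac2{\sin\theta}-2\cot\theta
=2\tan\frac\theta2<\tan\theta\qquad(0<\theta<\pi/2).
\]
Thus \eqref{hex} holds.

Now suppose equality holds in \eqref{FT}, and so in \eqref{count}. Then
almost every ray has $\tau<R$, and equality holds in (C1) for every
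patch. Call $L_i,L_j$ \emph{neighbours} if $W_{ij}\ne\emptyset$. For
neighbours $a=b$, so the two planes \eqref{normal} are complex lines in
the coordinates $(x_0+\mathrm ix_1,\,x_3+\mathrm ix_2)$. The two axes are
therefore fibres of a Hopf fibration, and its circle action preserves
$\Omega_{ij}$ and $\Omega_{ji}$.

Exactly two Hopf fibrations contain $L_i$. They act on the torus of rays
from $L_i$ by $(s,\varphi)\mapsto(s+u,\varphi\pm u)$, and each orbit of
one action meets each orbit of the other. Since patches are disjoint,
all neighbours of $L_i$ select the same fibration. Hence each connected
component of the neighbour graph lies in one fibration.

There is only one component. Almost every ray from a component is
stopped by an axis of that component, so deleting the other axes does
not change its value of $\tau$. By \eqref{tube}, applied to the component
alone, its segments already fill the volume $2\pi^2$. No room is left for
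another tube.

All axes thus lie in one Hopf fibration. Their images in $\Sp^2$ attain
equality in Fejes T\'oth's theorem, so the axes form a regular Hopf link.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{hyp}.}
Let $\bar y$ be the mean of $y$ on $[y_0,\frac43y_0]$ for the weight
$1/(y(1+y))$. With $\Lambda:=\ln(1+\frac13\tanh^2r)$, integration gives
\[
\bar y=\frac{\Lambda}{\ln\frac43-\Lambda}=\frac{y_0}{\Delta(r)} .
\]
By (C2), every patch satisfies
\[
\int_{\Omega_{ij}}(\sinh^2\tau-\bar y)\,d\mu
=\int_{y_0}^{4y_0/3}(y-\bar y)\big(m(y)-m(\bar y)\big)\frac{dy}{y(1+y)}\ge0 .
\]
A deck transformation that preserves both $L_i$ and $L_j$ fixes their
common perpendicular pointwise, and is therefore trivial. So the rays of
$M$ with $\tau<R$ form a disjoint union of injective images of patches.
All other rays have $\sinh^2\tau\ge\frac43y_0>\bar y$. The mean of
$\sinh^2\tau$ over the rays of $M$ is thus at least $\bar y$, and by
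\eqref{tube} the density is at most $y_0/\bar y=\Delta(r)$.

Finally, our weight is $y^{-2}$ times the strictly increasing function
$y/(1+y)$. Hence $\bar y$ exceeds the mean of $y$ for the weight
$y^{-2}$, which is $4y_0\ln\frac43$. \qed

\medskip
\noindent{\bf Proof of (C1).}
The idea is to write the integrand as a divergence on the wall plus a
term that vanishes for two Hopf fibres at distance $2r$ and is
nonnegative otherwise.

\emph{A vector field on the wall.} Let $J:=\frac12(J_i+J_j)$ and
$h:=\sin2r$. From $J_i^2=J_j^2=1$ we get
\[
JK=-KJ,\qquad J^2+K^2=1 .
\]
Here $G(x)=\langle Kx,x\rangle$. On the set $\Sigma:=\{G=0\}\subset\Sp^3$
we have $\nabla G=2Kx$, and so $H=|Kx|\ge h$ by \eqref{K}. Thus $\Sigma$
is a closed smooth surface with unit normal $n=Kx/H$. On $\Sigma$ put
\[
c:=\langle Jx,x\rangle=\cos2d,\qquad\xi:=cx-Jx .
\]
Then $W_{ij}=\Sigma\cap\{c>c_1\}$. The field $\xi$ is orthogonal to $x$.
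It is also orthogonal to $Kx$, because $KJ$ is skew. So it is tangent to
$\Sigma$, and
\begin{equation}\label{xi}
|\xi|^2=1-H^2-c^2,\qquad\partial_\xi c=-2|\xi|^2 .
\end{equation}
In particular $c\le c_0$ on $\Sigma$.

For a unit tangent vector $e$ of $\Sigma$ we have
$\langle\partial_e\xi,e\rangle=c-\langle Je,e\rangle$. Since $J$ is
traceless, its trace on the tangent plane is $-c-\langle Jn,n\rangle$.
Hence
\[
\dv_\Sigma\xi=3c+\langle Jn,n\rangle .
\]
On the other hand, $KJ=-JK$ gives
\[
H\,\partial_\xi H=\langle K\xi,Kx\rangle
=cH^2+\langle JKx,Kx\rangle=H^2\big(c+\langle Jn,n\rangle\big).
\]
The term that records the relative twist of the two axes cancels, and we
are left with
\begin{equation}\label{div}
\dv_\Sigma\frac\xi H=\frac{2c}H .
\end{equation}

\emph{A multiplier.} For $c\in[c_1,c_0]$ define
\[
t(c):=\sqrt{c_0^2-c^2},\qquad w(c):=\frac{\gamma-c}{1-c^2},\qquad
Q(c):=\frac{h^2}{t(c)}\int_c^{c_0}\frac{w(z)}{t(z)}\,dz .
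\]
The substitution $z=c_0-(c_0-c)u^2$ shows that $Q$ is smooth up to $c_0$.
Differentiating $tQ$ gives
\begin{equation}\label{ode}
cQ-t^2Q'=h^2w .
\end{equation}
Since $1-z^2=h^2+t(z)^2$, one checks by differentiation that
\[
\int_c^{c_0}\frac{h\,z\,dz}{(1-z^2)\,t(z)}=\arctan\frac{t}{h},\qquad
\int_c^{c_0}\frac{h\,dz}{(1-z^2)\,t(z)}=\arctan\frac{t}{hc}.
\]
At $c=c_1$ we have $t=h/\sqrt3$ and $1+3c_1^2=4c_0^2$, so these integrals
equal $\pi/6$ and $\theta$. Therefore $Q(c_1)=0$. Moreover $\gamma$ is a
weighted mean of $z\in[c_1,c_0]$, and so $c_1<\gamma$.

We claim that
\begin{equation}\label{sign}
w-Q'>0\qquad\text{on }(c_1,c_0).
\end{equation}
Put $F:=t\,(\gamma/c-1-Q)$. By \eqref{ode},
\[
t^2(w-Q')=\gamma-c-cQ=\frac{cF}t .
\]
Also $F(c_0)=0$, and
\[
F'=\frac1t\Big(-\frac{\gamma c_0^2}{c^2}+c+h^2w\Big)
=\frac{t\,(c^3-\gamma)}{c^2(1-c^2)} .
\]
So \eqref{sign} follows once $c_0^3\le\gamma$. To see this, put
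$v:=6\theta/\pi\in[1,3]$. Concavity of the sine on $[\pi/6,\pi/2]$ gives
$1/c_0=2\sin\theta\ge(1+v)/2\ge1$. Hence
$c_0^{-3}\ge(1+v)^2/4\ge v=1/\gamma$.

\emph{Integration.} By \eqref{xi} we have $|\xi|^2=t^2-(H^2-h^2)$.
Together with \eqref{div} and \eqref{ode}, this yields on $W_{ij}$
\[
\dv_\Sigma\frac{Q(c)\,\xi}H=\frac2H\big(cQ-|\xi|^2Q'\big)
=\frac2H\big(h^2w+(H^2-h^2)Q'\big).
\]
Because $Q(c_1)=0$, this field extends by zero to a Lipschitz field on
the closed surface $\Sigma$. Its divergence thus integrates to zero over
$W_{ij}$. Using \eqref{jac} and subtracting that integral, we find
\[
\int_{\Omega_{ij}}(\gamma-\cos2\tau)\,d\mu=\int_{W_{ij}}2Hw\,d\sigma
=\int_{W_{ij}}\frac2H\,(H^2-h^2)(w-Q')\,d\sigma\ \ge\ 0 .
\]

Suppose equality holds and $W_{ij}\neq\emptyset$. Then $H=h$ wherever
$c<c_0$ on the wall, by \eqref{sign}, and also where $c=c_0$, by
\eqref{xi}. Unless $a=b=r$, formula \eqref{K} confines the set $\{H=h\}$
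to a great circle, which cannot contain the surface $W_{ij}$. \qed

\medskip
\noindent{\bf Proof of (C2).}
Place the two axes symmetrically, so that they pass through the points
$p_\pm=(\cosh a,0,0,\pm\sinh a)$ in the directions
$T_\pm=(0,\cos b,\pm\sin b,0)$, where $a\ge r$. Their distance functions
satisfy $\cosh^2d_\pm=\langle x,p_\pm\rangle^2-\langle x,T_\pm\rangle^2$.
Put $A:=\sinh2a$, $B:=\sin2b$, $\kappa:=B/A$, and
\[
U:=x_1^2+x_2^2,\qquad Z:=x_1^2-x_2^2,\qquad V:=x_0^2+x_3^2 .
\]
Using $x_0^2-x_3^2=1+U$ we get $\cosh2d_\pm=c\mp G$, where
\[
c=V\cosh2a-Z\cos2b,\qquad G=2Ax_0x_3+2Bx_1x_2 .
\]
For fixed $x_1,x_2$ we have $\partial G/\partial x_3=2AV/x_0\geq 2A$. So
$\{G=0\}$ is a graph over the whole $(x_1,x_2)$-plane. On it
\begin{equation}\label{V}
H^2=A^2(1+U)+B^2U,\qquad V^2=(1+U)^2+\kappa^2(U^2-Z^2).
\end{equation}
The hyperbolic volume element is $dx_1\,dx_2\,dx_3/x_0$. By the coarea
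formula, $d\sigma=\frac{H}{AV}\,dx_1\,dx_2$, and \eqref{jac} becomes
\[
d\mu=\frac{2A}{c^2-1}\cdot\frac{1+(1+\kappa^2)U}{V}\,dx_1\,dx_2 .
\]

The four-to-one map $(x_1,x_2)\mapsto(U,Z)$ carries $dx_1\,dx_2$ to
$dU\,dZ/\sqrt{U^2-Z^2}$ on the cone $|Z|<U$. For fixed $Z$,
\eqref{V} gives $V\,dV=(1+(1+\kappa^2)U)\,dU$. With $Y:=V-1$ the measure
is therefore
\[
\frac{2A}{c^2-1}\cdot\frac{dY\,dZ}{\sqrt{U^2-Z^2}}
\qquad\text{on the cone }|Z|<Y .
\]
Again by \eqref{V}, $(Y-U)(2+Y+U)=\kappa^2(U^2-Z^2)$. Hence the measure
equals
\begin{equation}\label{cone}
\frac{2A}{c^2-1}\;\sqrt{1+\kappa^2\frac{U+Y}{2+U+Y}}\;
\frac{dY\,dZ}{\sqrt{Y^2-Z^2}} .
\end{equation}

Now $\lambda:=c-\cosh2a=Y\cosh2a-Z\cos2b$ is linear and positive on the
cone. Write $(Y,Z)=\lambda(\hat Y,\hat Z)$, with $(\hat Y,\hat Z)$ on the
segment $\{\lambda=1\}$. By homogeneity the last factor of \eqref{cone}
is $d\lambda\,d\nu$, where $\nu$ is a finite measure on that segment,
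independent of $\lambda$. For fixed $(\hat Y,\hat Z)$ the identity
\[
(1+U)^2+\kappa^2U^2=(1+\lambda\hat Y)^2+\kappa^2\lambda^2\hat Z^2
\]
shows that $U$ increases with $\lambda$, as does $Y$. So the middle
factor of \eqref{cone} is nondecreasing in $\lambda$.

Integrating over the segment, we see that the distribution of $c$ is
$dc/(c^2-1)$ times a function that vanishes for $c<\cosh2a$ and is
positive and nondecreasing beyond. On the wall $c=1+2y$ and
$c^2-1=4y(1+y)$, and the patch is the part where $y<\frac43y_0$. This
proves (C2). \qed

\section{Final remark}

Theorem \ref{hyp} can replace the constant $0.91$ in volume estimates.
For instance, let a closed geodesic $C$ in a closed orientable hyperbolic
three-manifold $M$ have an embedded tube $T$ of radius $r$. By a theorem
of Agol and Dunfield \cite[Section 10]{AST}, the complete hyperbolic
structure on the complement satisfies
\[
\vol(M\setminus C)\le\coth^3(2r)\Big(\vol M+\frac{\vol T}{\cosh2r}\Big).
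\]
For $r\ge\frac12\ln3$ we obtain
\[
\vol(M\setminus C)\le\tfrac{125}{64}\big(1+\tfrac35\cdot0.8691\big)\vol M
<2.972\,\vol M ,
\]
where \cite{ACS} has the factor $3.02$. Note also that
$\Delta(r)\to3\ln\frac43=0.8630\ldots$ as $r\to0$. Even arbitrarily thin
hyperbolic tubes stay well below the Euclidean density.

Three questions remain. The supremum of all hyperbolic tube densities
lies between $0.8532$ and $0.8691$; is it the horoball density? Is the
Hopf lift of a best configuration on $\Sp^2$ a thickest arrangement of
great circles for every $N\geq3$? And does the hexagonal bound survive
when the axes bend? Both of our wall computations use that $\cs2d_i$ is a
quadratic form, so Kusner's conjecture for curved ropes needs a further
idea.

\end{document}
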